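\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\di}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Volume growth and spectrum of minimal submanifolds]{The sharp volume threshold for the spectrum of minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^m\to\R^n$, $m\ge2$, be a complete minimal immersion. We prove that either the spectrum of its Laplacian is $[0,+\infty)$, or $M$ satisfies a Faber--Krahn inequality of dimension $m+1$. In particular the spectrum is $[0,+\infty)$ when balls of radius $s$ have volume $o(s^{m+1})$ along a sequence, and for every parabolic minimal surface. The threshold is optimal in every dimension: we construct periodic minimal hypersurfaces of $\R^{m+1}$ with volume growth $s^{m+1}$ and a spectral gap. In ambient spaces with a pole and radial curvature at most $-k<0$, we show that $M$ has the spectrum of $\HH^m_k$ as soon as the bottoms of the two spectra agree.
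\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\varphi:M^m\to N^n$, $m\ge2$, is a minimal isometric immersion of a complete connected manifold. The target $N$ has a pole $\bar o$, and its radial sectional curvature satisfies
\begin{equation}\label{curv}
\bar K_{\mathrm{rad}}\le -k\le 0 .
\end{equation}
We write $r$ for the distance from $\bar o$ restricted to $M$, and $B_s(x)$ for intrinsic balls of $M$. Let $V_k(s)$ be the volume of a ball of radius $s$ in the $m$-dimensional space form of curvature $-k$. When $\varphi$ is proper, the density
$$
\Theta(s)=\frac{\vol(\{r\le s\})}{V_k(s)}
$$
is non-decreasing (see \cite{LMMV}). The spectrum $\sigma(M)$ of $-\Delta$ is bounded below by $(m-1)^2k/4$ \cite{CheungLeung,BM}, and we ask when
\begin{equation}\label{whole}
\sigma(M)=\left[\frac{(m-1)^2k}{4},+\infty\right).
\end{equation}
Some hypothesis is needed, since complete minimal surfaces in $\R^3$ can have discrete spectrum \cite{BJM}.

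Freitas and Salavessa \cite{FS} obtained \eqref{whole} for proper minimal hypersurfaces of Euclidean space, under conditions on the volume growth and on the unit normal. The closest result to ours is due to Lima, Mari, Montenegro and Vieira \cite[Theorem 1]{LMMV}. They prove \eqref{whole} if $\varphi$ is proper, if $\bar K_{\mathrm{rad}}$ is also pinched from below to $-k$ at infinity, and if
\begin{equation}\label{old}
\liminf_{s\to+\infty}\frac{\log\Theta(s)}{\log s}=0\quad (k=0),\qquad
\liminf_{s\to+\infty}\frac{\log\Theta(s)}{s}=0\quad (k>0).
\end{equation}

Later work has gone in other directions. Bessa, Gimeno and Polymerakis \cite{BGP} bound the bottom of the essential spectrum in terms of volume growth. Kokarev \cite{Ko1,Ko2} treats singular and asymptotically minimal submanifolds of hyperbolic space that are regular at infinity. Dong, Lin and Zhang \cite{DLZ} treat non-minimal submanifolds of $\R^n$, assuming integral curvature bounds, in some cases together with the convergence of $|\nabla r|$. To our knowledge \eqref{old} has not been weakened, and it was not known whether polynomial volume growth implies \eqref{whole} in $\R^n$.

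We determine the exact threshold in $\R^n$. It lies a full power of $s$ above \eqref{old}, and properness plays no role. Below, $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $\Omega$.

\begin{theorem}\label{T1}
Let $\varphi:M^m\to\R^n$ be a complete minimal immersion. If $\sigma(M)\neq[0,+\infty)$, then there is $c>0$ such that
\begin{equation}\label{FK}
\lambda_1(\Omega)\ge c\,\vol(\Omega)^{-\frac{2}{m+1}},\qquad \vol(B_s(x))\ge c\,s^{m+1}
\end{equation}
for all open $\Omega\Subset M$, $x\in M$ and $s>0$. In particular, $\sigma(M)=[0,+\infty)$ whenever
\begin{equation}\label{new}
\liminf_{s\to+\infty}\frac{\vol(B_s(o))}{s^{m+1}}=0\qquad\text{for some }o\in M.
\end{equation}
For proper $\varphi$, \eqref{new} holds if $\liminf_{s\to+\infty}\Theta(s)/s=0$.
\end{theorem}

The first inequality in \eqref{FK} also gives a criterion with no volume assumption.

\begin{corollary}\label{C1}
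Every complete parabolic minimal surface in $\R^n$ has spectrum $[0,+\infty)$. This includes all complete minimal surfaces that are conformally a finitely punctured compact Riemann surface, whatever their total curvature.
\end{corollary}

The next theorem shows that the exponent $m+1$ is optimal in every dimension and positive codimension, and that the limit in \eqref{new} cannot be allowed to be merely finite.

\begin{theorem}\label{T2}
For each $m\ge2$ there is a proper minimal immersion $\varphi:M^m\to\R^{m+1}$, periodic under a lattice of rank $m+1$, such that $\Theta(s)\le Cs$ for $s\ge1$ and $\sigma(M)$ omits an open subinterval of $(0,+\infty)$.
\end{theorem}

For general targets we remove the lower curvature bound from \cite[Theorem 1]{LMMV} and weaken \eqref{old}. When $k>0$ we obtain a characterization.

\begin{theorem}\label{T3}
Let $N$ have a pole and satisfy \eqref{curv}, and let $\varphi:M^m\to N$ be a complete minimal immersion.
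\begin{itemize}
\item[$(i)$] If $k>0$, then \eqref{whole} holds if and only if $\inf\sigma(M)=(m-1)^2k/4$. This is the case when $\liminf_{s\to+\infty}s^{-1}\log\vol(B_s(o))\le(m-1)\sqrt k$.
\item[$(ii)$] If $k=0$, $\varphi$ is proper and $\liminf_{s\to+\infty}\Theta(4s)/\Theta(s)=1$, then \eqref{whole} holds.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{old} implies the hypotheses of Theorem \ref{T3}. For $k>0$, use $B_s(o)\subset\{r\le s+r(o)\}$. For $k=0$, note that if $\Theta(4s)\ge(1+\delta)\Theta(s)$ for all large $s$, then $\Theta$ grows at least like a positive power of $s$. Part $(i)$ is a counterpart, under an upper curvature bound, of the theorem of Mari, Ranieri, Sampaio and Vit\'orio \cite{MRSV} on manifolds with Ricci curvature bounded below and maximal bottom spectrum. No positive exponential rate for $\Theta$ can be allowed in $(i)$, see Remark \ref{hypsharp}.
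\end{remark}

\begin{remark}
We do not know whether the examples of Theorem \ref{T2} can be made embedded, nor whether Theorem \ref{T1} extends to curved targets.
\end{remark}

Here is an outline of the proofs. If some $\lambda$ is missing from the spectrum, testing with cut-off plane waves shows that no fixed direction is almost tangent to $M$ over a large region. Averages of the tangent projections then have at least $m+1$ eigenvalues bounded away from zero, and they form a nearly divergence-free matrix field. A version of Serre's determinant inequality \cite{Serre} converts this into \eqref{FK}. The link between the rank of such a field and the dimension of its support appears in \cite{ADHR}. Projections and determinant-type inequalities were recently used for anisotropic Michael--Simon inequalities in \cite{DP,FT}.

For Theorem \ref{T2} we build, by Schwarz reflection, a hypersurface made of almost flat boxes in many directions. Their boundaries are tied together so rigidly that a Dirichlet eigenvalue of the boxes opens a gap just above itself. Opening gaps with resonators is a familiar idea for graphs and abstract periodic manifolds \cite{SA,Kh}. The work here is to realize it with an exactly minimal hypersurface.

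\section{Preliminaries}

\subsection{What a missing spectral value implies}
Oscillating test functions built from a distance-like function are classical (see \cite{EW,LMMV}), as are weak forms of Weyl's criterion \cite{CL}. Identity \eqref{mckean} below is the one behind McKean's inequality; compare \cite{JZ}. We test in $H^{-1}$, which makes an upper bound on $\Delta f$ unnecessary.

Let $Z\subset M$ be closed and discrete. Since $M$ is complete and $m\ge2$, the space $C_c^\infty(M\setminus Z)$ is dense in $H^1(M)$.

\begin{lemma}\label{weyl}
Let $c\ge0$, and let $f\in C^\infty(M\setminus Z)$ satisfy $|\nabla f|\le1$ and $\Delta f\ge2c$. Suppose that some $\lambda\ge c^2$ is not in $\sigma(M)$. Then there is $\kappa\in(0,1]$, depending only on $c$, $\lambda$ and $\sigma(M)$, such that for every real $\chi\in C_c^\infty(M\setminus Z)$
\begin{align}
\int|\nabla\chi|^2&\ge(c^2+\kappa)\int\chi^2&&\text{if }c>0,\label{w1}\\
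\int|\nabla\chi|^2+\int(1-|\nabla f|^2)\chi^2&\ge\kappa\int\chi^2&&\text{if }c=0.\label{w0}
\end{align}
\end{lemma}

\begin{proof}
Set $p=1-|\nabla f|^2\in[0,1]$, $q=\Delta f-2c\ge0$ and $X=\nabla\chi+c\chi\nabla f$. Integration by parts gives
\begin{gather}
\int\big(|X|^2+cq\chi^2+c^2p\chi^2\big)=\int|\nabla\chi|^2-c^2\int\chi^2,\label{mckean}\\
\int q|w|^2\le\int|w|^2\Delta f\le2\|w\|_2\|\nabla w\|_2 .\label{formb}
\end{gather}
Here $w\in C_c^\infty(M\setminus Z)$, and by Fatou's lemma the bound on $\int q|w|^2$ extends to $w\in H^1(M)$.

Write $\lambda=c^2+\beta^2$, $z=\ii\beta-c$ and $u=\chi e^{\ii\beta f}$. Then $\nabla u=e^{\ii\beta f}(X+z\chi\nabla f)$ and $z^2+2cz=-\lambda$, so
$$
\Delta u+\lambda u=\diver\big(e^{\ii\beta f}X\big)+ze^{\ii\beta f}\big(\langle X,\nabla f\rangle-zp\chi+q\chi\big).
$$
By the spectral theorem, $w=(\Delta+\lambda)^{-1}u$ satisfies $\|w\|_{H^1}\le C\|u\|_2$. Pairing the last identity with $w$, and using Cauchy--Schwarz and \eqref{formb} on the term $q\chi\bar w$, we get
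$$
\|u\|_2^2=\int(\Delta u+\lambda u)\bar w\le C\|u\|_2\Big(\int|X|^2+p\chi^2+q\chi^2\Big)^{1/2}.
$$
Thus $\int\chi^2\le C\int(|X|^2+p\chi^2+q\chi^2)$. For $c>0$, \eqref{w1} follows from \eqref{mckean}. For $c=0$ we have $X=\nabla\chi$, and \eqref{w0} follows from \eqref{formb} with $w=\chi$ and Young's inequality.
\end{proof}

\subsection{Two inequalities in Euclidean space}
For a minimal immersion into $\R^n$, the Michael--Simon inequality \cite{MS} reads $\|w\|_{m/(m-1)}\le C_m\|\nabla w\|_1$ for $w\in C_c^\infty(M)$. Taking $w=\chi^2$ and applying H\"older's inequality gives
\begin{equation}\label{MS}
\int|\nabla\chi|^2\ge c_m\,\vol(\{\chi\ne0\})^{-2/m}\int\chi^2 .
\end{equation}

For $I\subset\{1,\dots,n\}$, let $\pi_I:\R^n\to\R^I$ be the coordinate projection, and let $S_I$ be the corresponding principal submatrix of a matrix $S$. The following is a projected form of the inequality in \cite{Serre}, and we follow Serre's proof.

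\begin{lemma}\label{serre}
Let $S$ be a smooth, compactly supported field of positive semidefinite symmetric matrices on $\R^n$. Let $E\subset\R^n$ be bounded and open, and let $I$ have $d$ elements. Then
$$
\int_E(\det S_I)^{1/d}\le C_d\,|\pi_I(E)|^{1/d}\int_{\R^n}|\diver S| .
$$
\end{lemma}

\begin{proof}
Transport $\pi_I(E)$ optimally onto the centred ball of the same volume. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vi}, this gives a convex $\psi:\R^I\to\R$ with $|D\psi|\le C_d|\pi_I(E)|^{1/d}$, whose Alexandrov Hessian has determinant $1$ a.e.\ in $\pi_I(E)$.

Let $\Psi=\psi\circ\pi_I$. The arithmetic-geometric mean inequality gives $d(\det S_I)^{1/d}\le\mathrm{tr}(S\,D^2\Psi)$ a.e.\ in $E$. The distributional Hessian of $\Psi$ is positive semidefinite and dominates the Alexandrov Hessian. Hence $d\int_E(\det S_I)^{1/d}\le-\int\langle D\Psi,\diver S\rangle$, and the claim follows.
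\end{proof}

\section{Minimal graphs over a slit plane}\label{secslit}

This section is used only for Theorem \ref{T2}.

\subsection{Generalities}
Let $\ell$ be a linear function on $\R^m$ and $T(p)=p/\sqrt{1+|p|^2}$. The graph of $\ell+v$ is minimal exactly when
\begin{equation}\label{mse}
\diver\,T(D\ell+Dv)=0 .
\end{equation}
This equation makes sense on any flat manifold whose transition maps are translations, and constants solve it. We use three standard facts (see \cite[Chapter 16]{GT} for the underlying estimates).
\begin{itemize}
\item[(F1)] Bounded solutions satisfy interior estimates of all orders, and the Dirichlet problem with continuous data is solvable on smooth bounded convex domains. Hence, for data bounded by $b$, Perron's method gives a solution with $|v|\le b$. It attains the data wherever these are continuous and the boundary is locally smooth and convex.
\item[(F2)] The comparison principle for bounded solutions $v,w$ holds even if the boundary inequality is known only off a submanifold of codimension two. To see this, test with $\zeta(v-w-\delta)_+$, where $\zeta$ vanishes near that submanifold and $\int|D\zeta|$ is small.
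\item[(F3)] A minimal graph over a convex domain has volume at most $Cs^m$ in any ball of radius $s$. To see this, test with the height function truncated to an interval of length $2s$.
\end{itemize}

\begin{lemma}\label{area}
Let $v$ solve \eqref{mse} in an open box $B$, with $|v|\le b$, and let $\di A$ be the volume element of the graph of $\ell+v$. For $0\le w\in C^1(B)\cap W^{1,1}(B)$,
$$
\int_Bw\,\di A\le\sqrt{1+|D\ell|^2}\int_Bw\,\di x+C_B\,b\,\|w\|_{W^{1,1}(B)} .
$$
\end{lemma}

\begin{proof}
By convexity, $\sqrt{1+|D\ell+Dv|^2}\le\sqrt{1+|D\ell|^2}+T(D\ell+Dv)\cdot Dv$. Multiply by $w$ and integrate by parts on boxes exhausting $B$. Then use \eqref{mse}, $|T|\le1$ and the trace inequality.
\end{proof}

\subsection{The model}
Let $Y=\R^2\setminus([-1,1]\times\{0\})$ and $Y_R=Y\cap\{|y|<R\}$. The slit has two \emph{lips} and two \emph{tips} $y^\pm=(\pm1,0)$. Let $\ell(y)$ be either $y_1/2$ or $y_2/2$. Define boundary data $f$ by
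$$
\ell+f=\begin{cases}\max_\pm\{\ell(y^\pm)+2-|y-y^\pm|\}&\text{on the upper lip},\\[2pt]
\min_\pm\{\ell(y^\pm)-2+|y-y^\pm|\}&\text{on the lower lip}.\end{cases}
$$
Then $|f|\le2$, and at each tip $f$ jumps from $2$ to $-2$.

The graphs of $\ell+f$ and the two vertical segments over the tips form an embedded hexagon $\mathcal C$ in the plane $\{y_2=0\}$ of $\R^3$. Its vertices lie in $\frac12\Z^3$, and its four \emph{slanted} edges have slope $\pm1$. Adjacent edges meet at angle $\pi/4$ over the tips and at angle $\pi/2$ over the lips.

Let $v_R^\pm$ be the solution of \eqref{mse} on $Y_R$ with data $f$ on the lips and $\pm2$ on $\{|y|=R\}$.

\begin{lemma}\label{liouville}
As $R\to+\infty$, $v_R^+$ decreases and $v_R^-$ increases to the same solution $v_\infty$ on $Y$. It satisfies $|v_\infty|\le2$ and attains $f$ on the open lips.
\end{lemma}

\begin{proof}
By (F1) and (F2), the monotone limits $v^-\le v^+$ exist, solve \eqref{mse} and attain $f$. Let $w=v^+-v^-$ and $A=T(D\ell+Dv^+)-T(D\ell+Dv^-)$. Since $T$ is the $1$-Lipschitz gradient of a convex function, $|A|^2\le A\cdot Dw$. Testing $\diver A=0$ with $\zeta^2(w-\delta)_+$ gives
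$$
\int_{\{w>\delta\}}\zeta^2A\cdot Dw\le C\int|D\zeta|^2 .
$$
Logarithmic cut-offs at the tips and at infinity make the right side tend to zero. So $(w-\delta)_+$ is constant, hence zero, for each $\delta>0$.
\end{proof}

\subsection{Reflection}
We call \emph{facets} the products of the edges of $\mathcal C$ with $\R^{m-2}$. The \emph{half-turn} about a facet is the rotation by $\pi$ about the $(m-1)$-plane containing it.

For $p\in\mathcal C\times\R^{m-2}$, let $H_p$ be the group generated by the half-turns about the facets through $p$. It has order $2$, $4$ or $8$. Let $\mathcal N_p\subset Y$ be a small half-disc (at a lip) or slit disc (at a tip), centred at the projection of $p$. We say that a graph \emph{reflects smoothly} if the following holds for every $p$. Near $p$, the closure of the $H_p$-orbit of the graph over $\mathcal N_p\times\R^{m-2}$ is a smooth embedded hypersurface, and the graph is one of the $|H_p|$ sectors into which the images of the facets divide it.

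The next proof uses the parametric approach to reentrant corners of Elcrat and Lancaster \cite{EL}.

\begin{lemma}\label{corner}
For $m=2$, the graph of $\ell+v_\infty$ reflects smoothly.
\end{lemma}

\begin{proof}
The graph over $\mathcal N_p$ is bounded and simply connected, and has finite area by (F3). It is therefore the image of a conformal harmonic embedding $X=(X_1,X_2,X_3)$ of the unit disc, with finite energy. By the Courant--Lebesgue lemma, the homeomorphism $(X_1,X_2)$ extends continuously to the closed disc, with values in the intrinsic completion of $\mathcal N_p$, and it is monotone on the boundary circle.

The preimage of a point of an open lip is a single point, because $X$ cannot be constant on an arc. The preimage $J$ of a tip is a nondegenerate arc, because $X_3$ has finite energy and cannot jump at a point. We show that $X$ extends by reflection without branch points.

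\emph{Slanted edges.} Schwarz reflection applies. Near such an edge $X_2$ has a sign, and it vanishes on the edge. By Hopf's lemma, $DX_2\neq0$ there.

\emph{Vertical edges.} The functions $X_1,X_2$ are constant on $J$, so they extend across its interior by odd reflection. Take a conformal coordinate $\zeta$ that is real on $J$. Then $(\partial_\zeta X_3)^2=-(\partial_\zeta X_1)^2-(\partial_\zeta X_2)^2$ is holomorphic across $J$ and non-negative on $J$. Hence $X_3$ extends by even reflection, and its derivative along $J$ satisfies
\begin{equation}\label{speed}
(X_3')^2=|DX_1|^2+|DX_2|^2 .
\end{equation}
Near an end of $J$, the extended $X_3$ is a bounded harmonic function on a slit disc with continuous boundary values. So it is continuous at the ends of $J$, where it equals $\ell(y^\pm)+2$ and $\ell(y^\pm)-2$. Since $|v_\infty|\le2$, these are its maximum and minimum on $J$.

The zero set of $X_2$ in the open disc is a single arc, the preimage of the radius opposite to the slit. Only one end of this arc can reach $J$. A zero of $DX_2$ of order $h$ in the interior of $J$ would emit $h$ nodal arcs into the disc. So $DX_2$ has at most one zero there, and it is simple. By \eqref{speed}, the same is true of $X_3'$. If $X_3'$ changed sign exactly once, $X_3$ would leave the interval between its end values. Hence $X_3'\ne0$ in the interior of $J$.

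\emph{Vertices.} Let $\alpha\in\{\pi/4,\pi/2\}$ be the angle at a vertex $p$. Choose a conformal coordinate $\zeta$ in which the disc is locally the sector $0<\arg\zeta<\alpha$. Since $|H_p|=2\pi/\alpha$, repeated reflection extends $X$ to a punctured neighbourhood of $0$, and then to $0$ by continuity. Write
$$
X=p+\mathrm{Re}(\mathbf c\,\zeta^h)+O(|\zeta|^{h+1}),\qquad \mathbf c\ne0,\quad \mathbf c\cdot\mathbf c=0 .
$$
The leading term maps the sector onto a planar sector of angle $h\alpha$, bounded by the directions of the two edges. So its plane is $\{y_2=0\}$, and $h\alpha\equiv\pm\alpha\pmod{2\pi}$. If $h>1$, this forces $h\alpha>\pi$.

Over a tip, $|v_\infty|\le2$ confines the graph to a half-space whose boundary passes through $p$ and is transversal to $\{y_2=0\}$. Hence $h\alpha\le\pi$. Over a lip, $\alpha=\pi/2$ and $X_2$ has a sign in the sector. By Hopf's lemma in the coordinate $\zeta^2$, it vanishes to order exactly $2$, so again $h\alpha\le\pi$. In both cases $h=1$.
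\end{proof}

\begin{lemma}\label{allard}
There is $R_0=R_0(m)$ with the following property. If $R\ge R_0$, and $v$ solves \eqref{mse} on the universal cover of $Y_R\times\R^{m-2}$ with $v_R^-\le v\le v_R^+$, then the graph of $\ell+v$ reflects smoothly.
\end{lemma}

\begin{proof}
By compactness of $\mathcal C$ and translation invariance, it suffices to argue in a fixed small ball about a point $p\in\mathcal C\times\{0\}$, along a sequence of solutions with $R\to+\infty$. Let $P_R$ and $P_\infty$ be the parts in this ball of the graphs of $\ell+v$ and $\ell+v_\infty$ over $\mathcal N_p\times\R^{m-2}$. Let $W_R$ and $W_\infty$ be the varifold sums of their images under $H_p$. By Lemma \ref{corner}, $W_\infty$ is a smooth embedded hypersurface of multiplicity one.

The boundary of $P_R$ in the ball lies in the facets through $p$. Allard's reflection principle \cite[\S3]{All2} states that if an $m$-varifold $W$ is stationary off an $(m-1)$-plane $F$ and gives no mass to $F$, then the sum of $W$ and its half-turn about $F$ is stationary. So $W_R$ is stationary, except possibly along the $(m-2)$-plane where two facets meet. By (F3), the $s$-neighbourhood of that plane has mass $O(s^2)$, and a cut-off argument removes the exception.

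By Lemma \ref{liouville} and (F1), $v\to v_\infty$ smoothly on compact subsets of the open domain. The rest of $P_R$ lies in a thin neighbourhood of the facets, because $v$ is squeezed between fixed functions $v_{R_1}^\pm$. By (F3), the $s$-neighbourhood of the facets has mass $O(s)$. Therefore $W_R\to W_\infty$ as varifolds.

By Allard's regularity theorem \cite[\S8]{All1}, in a smaller ball and for large $R$, $W_R$ is a smooth normal graph of multiplicity one over $W_\infty$, and the convergence is smooth. This graph is $H_p$-invariant, and each half-turn reverses the normal of $W_\infty$ along its fixed plane. Hence $W_R$ contains those planes. They divide $W_R$ into $|H_p|$ sectors, and $P_R$ is open and closed in their union. By multiplicity one, $P_R$ is the sector close to $P_\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Assume $\sigma(M)\ne[0,+\infty)$. Then $M\neq\R^m$, so $n>m$. Set $d=m+1$, and let $P(x)$ be the orthogonal projection of $\R^n$ onto $\di\varphi(T_xM)$.

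For a unit vector $a$, the function $f=\langle\varphi,a\rangle$ is harmonic and $|\nabla f|^2=\langle Pa,a\rangle$. By \eqref{w0} there is $\kappa\in(0,1]$, independent of $a$, such that
\begin{equation}\label{tilt}
\int\langle Pa,a\rangle\chi^2\le(1-\kappa)\int\chi^2+\int|\nabla\chi|^2\qquad\text{for all }\chi\in C_c^\infty(M).
\end{equation}
In what follows, constants depend only on $m$, $n$ and $\kappa$.

Let $u\in C_c^\infty(\Omega)$ with $\int u^2=1$, and set $\delta^2=\int|\nabla u|^2$. We must show that $\delta\ge c\,\vol(\Omega)^{-1/d}$. If $\vol(\Omega)\le1$, this follows from \eqref{MS}. If $\vol(\Omega)\ge1$ and $\delta^2\ge\kappa/16$, it is trivial. So assume $\delta^2<\kappa/16$.

Fix $\eta\in C_c^\infty(\R^n)$, supported in a centred open ball of radius $L=L(n,\kappa)$, with $\int\eta^2=1$ and $\int|D\eta|^2\le\kappa/16$. For $y\in\R^n$ put $\chi_y=u\,\eta(y-\varphi)$ and
$$
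\mu(y)=\int_M\chi_y^2,\qquad e(y)=\int_M|\nabla\chi_y|^2,\qquad S(y)=\int_MP\chi_y^2 .
$$
By Fubini's theorem, $\int\mu=1$ and $\int e\le2\delta^2+\kappa/8\le\kappa/4$. Hence the bounded open set $E=\{e<\kappa\mu/2\}$ satisfies $\int_E\mu\ge1/2$. We now estimate the three quantities in Lemma \ref{serre}.

\emph{The determinants.} On $E$, \eqref{tilt} shows that the eigenvalues $s_1\ge\dots\ge s_n\ge0$ of $S$ are at most $(1-\kappa/2)\mu$. Their sum is $m\mu$, so $(n-m)s_{m+1}\ge m\kappa\mu/2$, and $s_{m+1}\ge\kappa\mu/n$. The sum of the principal $d\times d$ minors of $S$ is the $d$-th elementary symmetric function of its eigenvalues, which is at least $s_d^{\,d}$. Therefore
\begin{equation}\label{minors}
\sum_{|I|=d}\int_E(\det S_I)^{1/d}\ge\frac\kappa n\int_E\mu\ge\frac{\kappa}{2n}.
\end{equation}

\emph{The divergence.} Since $\Delta\varphi_i=0$,
$$
(\diver S)_i(y)=-\int_Mu^2\big\langle\nabla\varphi_i,\nabla[\eta^2(y-\varphi)]\big\rangle=\int_M\eta^2(y-\varphi)\langle\nabla\varphi_i,\nabla u^2\rangle .
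$$
Hence $\int|\diver S|\le\int_M|\nabla u^2|\le2\delta$.

\emph{The projections.} For $y\in E$, the function $\chi_y$ is non-zero and has Rayleigh quotient less than $1/2$. By \eqref{MS}, $\vol(\{\chi_y\ne0\})\ge c$. Take a maximal $2L$-separated subset of $E$. The corresponding sets $\{\chi_y\neq0\}$ are disjoint subsets of $\Omega$, so it has at most $C\vol(\Omega)$ points. The balls of radius $2L$ about these points cover $E$. Thus $|\pi_I(E)|\le C\vol(\Omega)$ for each $I$.

Lemma \ref{serre} and \eqref{minors} now give $\kappa/(2n)\le C\delta\,\vol(\Omega)^{1/d}$, which is the first inequality in \eqref{FK}.

For the second, let $V(s)=\vol(B_s(x))$ and test the first with $(s-\mathrm{dist}(x,\cdot))_+$. This gives
$$
V(s)\ge\big(cs^2V(s/2)\big)^{\theta},\qquad\theta=\frac{d}{d+2}.
$$
We iterate this. Since $\sum_{j\ge1}\theta^j=d/2$ and $V(2^{-j}s)^{\theta^j}\to1$, we obtain $V(s)\ge cs^d$. The last assertion of the theorem follows from $B_s(o)\subset\{r\le s+r(o)\}$. \qed

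\begin{proof}[Proof of Corollary \ref{C1}]
For $m=2$, the first inequality in \eqref{FK} implies the heat kernel bound $p_t(x,y)\le Ct^{-3/2}$ \cite[Chapter 14]{Gr}. So $\int_1^\infty p_t(x,y)\,\di t$ is finite, and $M$ is not parabolic.
\end{proof}

\begin{remark}
If $\varphi$ is a holomorphic immersion into complex Euclidean space, then $S$ commutes with the complex structure, so $s_{m+2}=s_{m+1}$. The proof then works with $d=m+2$, and Theorem \ref{T1} holds with $m+2$ in place of $m+1$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

For $x\in\R^m$ set $\ell(x)=x_1/2$ and $\hat x=(x,\ell(x))\in\R^{m+1}$. The map $x\mapsto\hat x$ identifies $\R^m$ with a hyperplane $\Pi$, on which $(\frac{\sqrt5}2x_1,x_2,\dots,x_m)$ are orthonormal coordinates. Let $G$ be the group of signed permutation matrices of $\R^{m+1}$ with determinant $1$.

\subsection{The boxes}
Fix an irrational $\tau>16m$ so large that the numbers $L_l=(\tau-l)^{-1/2}$, $1\le l\le16m$, have sum less than $1$. Put
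$$
\lambda_*=\pi^2\tau,\qquad t_0=0,\qquad t_l=t_{l-1}+2L_l/\sqrt5 .
$$
The \emph{walls} are the hypersurfaces $\{x_1=t_l\}$, $0\le l\le16m$, and $\{x_b=0\}$, $2\le b\le m$, of the torus $\R^m/\Z^m$. They cut the torus into boxes, which we regard as subsets of $\Pi$. For $1\le l\le16m$, the $l$-th box has sides $L_l,1,\dots,1$.

\begin{lemma}\label{boxes}
For $\xi\in\R^{m+1}$ and $g\in G$, let $\eta_g$ be the orthogonal projection of $g^{-1}\xi$ onto $\Pi$. For every $\xi$ there are $g\in G$, a box $B$, and a Dirichlet eigenfunction $\phi$ of $B$ with eigenvalue $\lambda_*$, such that
$$
\big(|\eta_g|^2-\lambda_*\big)\int_Be^{\ii\eta_g\cdot\hat x}\phi\neq0 .
$$
\end{lemma}

\begin{proof}
We have $|\eta_g|^2=|\xi|^2-(\xi\cdot g\nu)^2$, where $\nu$ is the unit normal of $\Pi$. The orbit $G\nu$ consists of all the vectors $(\pm e_a\pm2e_b)/\sqrt5$ with $a\ne b$. If $|\eta_g|$ does not depend on $g$, then $\xi_a\xi_b=0$ and $\xi_a^2=\xi_b^2$ for all $a\neq b$, so $\xi=0$. In every case, then, some $\eta=\eta_g$ has $|\eta|^2\ne\lambda_*$. Let $\eta^1,\dots,\eta^m$ be its orthonormal coordinates.

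For $\mathbf n=(n_2,\dots,n_m)\in\{1,2,3,4\}^{m-1}$ and $l=|\mathbf n|^2$, the $l$-th box has the eigenfunction
$$
\sin(\pi s/L_l)\prod_{i\ge2}\sin(\pi n_ix_i),\qquad 0<s<L_l,
$$
with eigenvalue $\pi^2(L_l^{-2}+l)=\lambda_*$. Its Fourier transform at $\eta$ is a product of one-dimensional integrals. It can vanish only if $e^{\ii\eta^i}=(-1)^{n_i}$ for some $i\ge2$, or if $\eta^1L_l$ is an odd multiple of $\pi$.

Choose $n_i\in\{1,2\}$ so as to exclude the first alternative. Replacing $n_2$ by $n_2+2$ still excludes it, and changes $l$ to some $l'\ne l$. The second alternative cannot hold for both $l$ and $l'$, since $L_l/L_{l'}$ is irrational.
\end{proof}

\subsection{The hypersurfaces}
We attach two indices $(a,b)$ to each wall. The index $b$ is that of the coordinate which is constant on the wall. If $b\ge2$, we set $a=1$. For the walls with $b=1$, we choose $a\in\{2,\dots,m\}$ so that every value occurs.

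Fix pairwise disjoint, nondegenerate closed intervals $I_{bi}\subset(0,1)$ with rational endpoints, for $1\le b,i\le m$ and $i\ne b$. Fix also an irrational number $\vartheta$. Given a large integer $j$, we replace $t_l$ and $\vartheta$ by the nearest multiples $t_l^j$ and $\vartheta^j$ of $1/j$, moving the walls accordingly.

In a wall with indices $(a,b)$, the \emph{$i$-th gate} is the set where $jx_a\in I_{bi}+\Z$. It is invariant under translation by $\vartheta^je_i$. Its boundary components, the \emph{axes}, are tori of codimension two.

Distinct gates, and distinct axes, are at distance at least $c/j$ from each other, with $c$ independent of $j$. Indeed, within one wall this follows from the disjointness of the intervals. Gates in different walls are separated by the coordinate $x_1$, because $jx_1\in I_{bi}+\Z$ on a gate with $b\ge2$, while $jx_1\in\Z$ on a gate with $b=1$.

Let $K$ be a large common multiple of the denominators of the endpoints of the $I_{bi}$, and set $\eps=1/(jK)$. Near an axis $\{x_a=x_a^0,\ x_b=x_b^0\}$ we use the transversal coordinates
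$$
y=\eps^{-1}(x_a-x_a^0,\ x_b-x_b^0).
$$
Since $1\in\{a,b\}$, the function $\ell$ is there a constant plus $\eps y_1/2$ or $\eps y_2/2$, as in Section \ref{secslit}. We modify the torus in two steps.
\begin{itemize}
\item[-] At each axis, remove the slit $\{|y_1|\le1,\ y_2=0\}$.
\item[-] Cut along what remains of each gate. On an $i$-th gate, glue the point $x$ of the negative side to the point $x+\vartheta^je_i$ of the positive side.
\end{itemize}
The result is a flat manifold $\Omega$ whose transition maps are translations. The gluing respects the coordinates $y$. For $R=cK/3$, each component of the tube $\{|y|<R\}$ is covered by the universal cover of $Y_R\times\R^{m-2}$.

Let $v$ solve \eqref{mse} on $\Omega$ with data $\eps f(y)$ on the lips. By (F1) and (F2),
\begin{equation}\label{small}
|v|\le2\eps\ \text{ on }\Omega,\qquad v_R^-(y)\le v/\eps\le v_R^+(y)\ \text{ on the tubes}.
\end{equation}
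We now fix $K$, independently of $j$, so that $R\ge R_0$. By Lemma \ref{allard}, adding the facets to the graph of $\ell+v$ gives a compact manifold with corners $D$.

Let $\Lambda=\frac\eps2\Z^{m+1}$. Each gluing translation $\theta$ has $\hat\theta\in\Lambda$. Hence $x\mapsto(x,\ell(x)+v(x))$ defines a minimal immersion $X:D\to\R^{m+1}/\Lambda$.

The plane of each facet $F$ passes through a point of $\Lambda$. So, modulo $\Lambda$, the half-turn about $F$ equals its linear part $\rho_F$, which lies in $G$. For the slanted facets of a wall with indices $(a,b)$, these linear parts are
$$
x_b\mapsto-x_b,\qquad(x_a,x_{m+1})\mapsto\pm(x_{m+1},x_a),
$$
with the other coordinates fixed. They generate $G$. Indeed, every $a\le m$ occurs, so they induce all permutations of the coordinates. Moreover, the product of the two maps above changes two signs, and its conjugates generate all even sign changes.

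Define $\Sigma=(G\times D)/\!\sim$, where $(g,x)\sim(g\rho_F,x)$ for $x\in F$. By Lemma \ref{allard}, $\Sigma$ is a closed connected manifold, and $(g,x)\mapsto gX(x)$ is a smooth minimal immersion into $\R^{m+1}/\Lambda$. Let $\widetilde\Sigma\to\R^{m+1}$ be its pull-back, and let $M$ be a component of $\widetilde\Sigma$.

Then $M$ is properly immersed, and $\vol(\{r\le s\})\le Cs^{m+1}$ for $s\ge1$, so $\Theta(s)\le Cs$. There are closed loops in direction $e_2$ that avoid all gates and slits. Hence $M$ is invariant under the translations $ge_2$, $g\in G$, which span a lattice of rank $m+1$.

\subsection{The spectral gap}
For $\xi\in\R^{m+1}$, consider the functions $U$ on $\widetilde\Sigma$ with $U(\cdot+z)=e^{\ii\xi\cdot z}U$ for all $z\in\Lambda$. Let $\mu^j_1(\xi)\le\mu^j_2(\xi)\le\dots$ be the eigenvalues of $-\Delta$ on these functions. By Bloch--Floquet theory,
$$
\sigma(M)\subset\sigma(\widetilde\Sigma)=\bigcup_{h,\,\xi}\{\mu_h^j(\xi)\}.
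$$
Let $n_*$ be the number of Dirichlet eigenvalues not exceeding $\lambda_*$, counted with multiplicity, of the disjoint union of $|G|$ copies of each box. Theorem \ref{T2} follows, for large $j$, from
\begin{equation}\label{gap}
\limsup_{j\to\infty}\ \max_\xi\mu^j_{n_*}(\xi)\ \le\ \lambda_*\ <\ \liminf_{j\to\infty}\ \min_\xi\mu^j_{n_*+1}(\xi).
\end{equation}

We identify the boxes at stage $j$ with the original ones by affine maps tending to the identity. By \eqref{small} and (F1), the induced metrics converge smoothly to that of $\Pi$ on compact subsets of each open box. Test functions supported in such subsets give the first inequality in \eqref{gap}.

Suppose the second inequality fails. Then, along a subsequence, $\mu^j_{n_*+1}(\xi_j)\le\lambda_*+o(1)$ for some $\xi_j$. Let $U^j$ be any of the first $n_*+1$ orthonormal eigenfunctions for $\xi_j$. Restricting it to the graphs $g(x,\ell(x)+v(x))$ gives functions $U_g^j$, $g\in G$, defined on $\R^m$ minus the walls.

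\smallskip
\emph{Step 1: compactness.} After passing to a subsequence, $U_g^j\to U_g$ weakly in $H^1_{\mathrm{loc}}$ of each box $B$. By lower semicontinuity, $U_g\in H^1(B)$.

On any graph, $|Dw|\,\di x\le|\nabla w|\,\di A$. So $|U_g^j|^2$ is bounded in $W^{1,1}(B)$, hence in $L^{m/(m-1)}(B)$, and $U_g^j\to U_g$ in $L^2(B,\di x)$. Lemma \ref{area} with $w=|U_g^j|^2$ then shows that the $L^2(\di A)$ norms converge as well.

Let $B^\delta$ be the $\delta$-neighbourhood of $\partial B$ in $B$. Lemma \ref{area} with $w=1$ shows that the graph over $B^\delta$ has volume at most $C\delta+o(1)$. By Cauchy--Schwarz,
$$
\limsup_j\int_{B^\delta}|DU_g^j|\,\di x\le C\sqrt\delta .
$$
Together with the convergence in $L^2(B)$, this shows that the traces converge in $L^1(\partial B)$.

All of this applies to linear combinations of the eigenfunctions. The limits $U=(U_g)_{g\in G}$ therefore form a space $\mathcal V$ of dimension $n_*+1$, on which
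$$
Q(U)=\sum_{g\in G}\sum_B\int_B\big(|\nabla U_g|^2-\lambda_*|U_g|^2\big)\le0 .
$$
Here gradients and integrals refer to the metric of $\Pi$.

\smallskip
\emph{Step 2: the limiting gluing conditions.} Let $\Gamma=\Z+\vartheta\Z$. After passing to a further subsequence, the formula
$$
\gamma(z+\vartheta z')=\lim_je^{\ii\xi_j\cdot(z+\vartheta^jz')},\qquad z,z'\in\tfrac12\Z^{m+1},
$$
defines a unitary character of $\frac12\Gamma^{m+1}$. By construction, $U_g^j(x+e_i)=e^{\ii\xi_j\cdot g\hat e_i}U_g^j(x)$. On each wall, the traces from the two sides satisfy:
\begin{itemize}
\item[-] $U_g^{j,+}=U_g^{j,-}$ off the gates and slits;
\item[-] $U_g^{j,+}(x+\vartheta^je_i)=e^{\ii\vartheta^j\xi_j\cdot g\hat e_i}\,U_g^{j,-}(x)$ on the $i$-th gate minus the slits;
\item[-] $|U_g^{j,+}|=|U_{g\rho}^{j,+}|$ under the upper slanted facets $F$ with $\rho_F=\rho$.
\end{itemize}
Each of these sets is defined by requiring $jx_a$ modulo $1$ to lie in a fixed set of positive measure. So its characteristic function converges weakly$^*$ to a positive constant. Since the traces converge in $L^1$, each relation holds in the limit almost everywhere on the whole wall.

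Thus $U_g\in H^1_{\mathrm{loc}}(\R^m)$, and on a wall with indices $(a,b)$
\begin{equation}\label{ties}
U_g(x+\theta e_i)=\gamma(\theta g\hat e_i)\,U_g(x)\quad(\theta\in\Gamma,\ i\ne b),\qquad|U_g|=|U_{g\rho}| ,
\end{equation}
where $\rho$ is the half-turn of either slanted facet of that wall.

\smallskip
\emph{Step 3: the traces are plane waves.} Suppose the trace of $U_g$ on some wall is not zero. By \eqref{ties} and the continuity of translations in $L^1_{\mathrm{loc}}$, the character $\theta\mapsto\gamma(\theta g\hat e_i)$ is continuous on $\Gamma$ for each $i\ne b$. So it equals $e^{\ii\alpha_{g,i}\theta}$ for some real $\alpha_{g,i}$. Since $\Gamma$ is dense, the trace is a constant multiple of $\exp(\ii\sum_{i\ne b}\alpha_{g,i}x_i)$.

In particular, all traces are continuous and have constant modulus. Continuous traces of an $H^1$ function on two orthogonal hyperplanes agree on their intersection. Hence $|U_g|$ is a single constant on the union of the walls. This constant does not depend on $g$, by \eqref{ties} and because the half-turns generate $G$.

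Suppose the constant is not zero. Then $\alpha_{g,i}$ is defined for all $g$ and $i$. For $i\ge2$, the vectors $g\hat e_i=ge_i$ run over all the coordinate directions of $\R^{m+1}$. So there is $\xi\in\R^{m+1}$, determined by $\gamma$, such that $\gamma(z)=e^{\ii\xi\cdot z}$ on $\Gamma^{m+1}$. Since $2g\hat e_i\in\Z^{m+1}$, we get $\alpha_{g,i}=\xi\cdot g\hat e_i$ for every $i$, including $i=1$. We conclude that
\begin{equation}\label{wave}
U_g=c_g\,e^{\ii\eta_g\cdot\hat x}\ \text{ on all the walls},\qquad|c_g|\ \text{ independent of }g,
\end{equation}
where $\eta_g$ is as in Lemma \ref{boxes}.

\smallskip
\emph{Step 4: conclusion.} Let $\mathcal H_0$ be the space of families $(U_g)$ that lie in $H_0^1$ of each box. Let $\mathcal E\subset\mathcal H_0$ be the Dirichlet eigenspace of $\lambda_*$. A subspace of $\mathcal H_0$ on which $Q\le0$ has dimension at most $n_*$. If its dimension is exactly $n_*$, it contains $\mathcal E$, because adding $\mathcal E$ preserves the inequality $Q\le0$.

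Since $\dim\mathcal V=n_*+1$, some $U\in\mathcal V$ has non-zero traces, and Step 3 applies. By \eqref{wave}, $\mathcal V\cap\mathcal H_0$ is the kernel of the single linear functional $c_{\mathrm{id}}$ on $\mathcal V$. So it has dimension $n_*$, and therefore $\mathcal E\subset\mathcal V$.

The form $Q$ is semidefinite on $\mathcal V$ and vanishes on $\mathcal E$. Hence $Q(U,\phi)=0$ for all $\phi\in\mathcal E$. Take $\phi$ real and supported in the copy of one box $B$ indexed by $g$. Since $U_g-c_ge^{\ii\eta_g\cdot\hat x}\in H_0^1(B)$,
$$
0=Q(U,\phi)=c_g\big(|\eta_g|^2-\lambda_*\big)\int_Be^{\ii\eta_g\cdot\hat x}\phi .
$$
All the $c_g$ are non-zero, so this contradicts Lemma \ref{boxes}. This proves \eqref{gap}, and with it the theorem. \qed

\section{Proof of Theorem \ref{T3}}

The set $Z=r^{-1}(0)$ is closed and discrete. By minimality and Hessian comparison, $\Delta r\ge(m-1)\sqrt k$ on $M\setminus Z$. Thus Lemma \ref{weyl} applies with $f=r$ and $c=(m-1)\sqrt k/2$.

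$(i)$ By \eqref{mckean}, $\sigma(M)\subset[c^2,+\infty)$. If the inclusion is strict, \eqref{w1} gives $\inf\sigma(M)>c^2$. This proves the equivalence. The last assertion follows from the estimate of Brooks and Higuchi \cite{Br,Hi},
$$
\inf\sigma(M)\le\frac14\Big(\liminf_{s\to+\infty}\frac{\log\vol(B_s(o))}{s}\Big)^2 .
$$

$(ii)$ Hessian comparison also gives $\Delta r^2\ge2m$. By the divergence theorem, $t\int_{\{r=t\}}|\nabla r|\ge m\,\Theta(t)V_0(t)$ for a.e.\ $t$. The coarea formula and the monotonicity of $\Theta$ then yield
$$
\int_{\{s<r\le4s\}}|\nabla r|^2\ge\Theta(s)\big(V_0(4s)-V_0(s)\big),
$$
and consequently
$$
\int_{\{s<r\le4s\}}\big(1-|\nabla r|^2\big)\le\big(\Theta(4s)-\Theta(s)\big)V_0(4s).
$$
Let $\chi=\zeta(r/s)$, where $\zeta\in C_c^\infty((1,4))$ satisfies $0\le\zeta\le1$ and $\zeta=1$ on $[2,3]$. Then
$$
\int\chi^2\ge\Theta(s)\big(V_0(3s)-V_0(2s)\big),\qquad\int|\nabla\chi|^2\le Cs^{-2}\,\Theta(4s)V_0(4s).
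$$
Along a divergent sequence with $\Theta(4s)/\Theta(s)\to1$, these estimates are incompatible with \eqref{w0}. So every $\lambda\ge0$ lies in $\sigma(M)$. \qed

\begin{remark}\label{hypsharp}
For every $\delta>0$ there is a proper minimal surface in $\HH^3_1$ with $\Theta(s)\le Ce^{\delta s}$ for which \eqref{whole} fails. Take the universal cover $M$ of one of Uhlenbeck's closed minimal surfaces \cite{Uh}, with principal curvatures $\pm h$, where $h_0=\max|h|$ is positive and small. Place $\bar o=\varphi(o)$ on it.

Geodesics of $M$ have curvature at most $h_0$ in $\HH^3_1$, so $r\ge\sqrt{1-h_0^2}\,\mathrm{dist}(o,\cdot)$. The Gauss curvature of $M$ is at least $-1-h_0^2$. Volume comparison then gives the bound on $\Theta$ when $h_0$ is small.

On the other hand, write the metric of the closed surface as $e^{2w}g_{\mathrm{hyp}}$. The Gauss equation reads $\Delta_{\mathrm{hyp}}w=(1+h^2)e^{2w}-1$, so $\max w<0$ by the strong maximum principle. The conformal invariance of the Dirichlet integral gives $\inf\sigma(M)\ge e^{-2\max w}/4>1/4$.
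\end{remark}

\end{document}
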